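# Density estimates and Minkowski–Willmore inequalities in Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minkowski inequality is known to fail in the first Heisenberg group, and no general monotonicity formula is available for minimal hypersurfaces of $\mathbb H^n$. We show that horizontal mean curvature nevertheless controls the size of a hypersurface. In every Heisenberg group we prove the lower density estimate for embedded minimal hypersurfaces, and more generally under a bound on the mean curvature, with no symmetry, stability or minimizing assumption. For $n\ge3$ we prove it under a scale-invariant $L^p$ condition, for any $p\geq 2$. In these dimensions we deduce the Willmore inequality, Topping's diameter inequality and the $L^p$-Minkowski inequalities for $2\le p\le 2n+1$. The main new tool is an integral Ricci lower bound which is uniform along the Riemannian approximation.

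## 1. Introduction

A Euclidean hypersurface can be small only if its mean curvature is large. Globally, this principle is expressed by the *Minkowski* and *Willmore inequalities* [1, 2] and by *Topping's diameter inequality* [17]. Locally, it is the *lower density estimate*: a minimal hypersurface through the center of a ball has a definite amount of area inside it. This follows from the monotonicity formula [3, 14], and it is a starting point of compactness and regularity theory.

In the sub-Riemannian Heisenberg group $\mathbb H^n$, of homogeneous dimension $Q=2n+2$, the isoperimetric problem has recently been solved by Chen, Kao and Lien [5, 6]. Much less is known about inequalities involving the horizontal mean curvature $H^{\mathcal H}$. Fogagnolo, Pinamonti and Verzellesi [10] proved that the quotient
$$\sigma^{\mathcal H}(S)^{-\frac23}\int_S H^{\mathcal H}\,d\sigma^{\mathcal H}$$
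has infimum zero among closed mean convex surfaces of $\mathbb H^1$, already among ellipsoids. Here $\sigma^{\mathcal H}$ is the horizontal area (see Section 2).

On the local side, Danielli, Garofalo and Nhieu [9] obtained a monotonicity formula for a special class of surfaces, the graphical strips. The general inequalities of Montefalcone [15] contain additional terms which the mean curvature does not control. Density estimates are classical for minimizers (cf. [12]), but they come from comparison with competitors and do not apply to critical points. To our knowledge, the lower density estimate has remained open even for smooth minimal hypersurfaces.

Our first result settles this question in every dimension. We denote by $B_r(q)$ the Carnot–Carathéodory balls and by $S_0$ the characteristic set of $S$. Throughout, $c,C>0$ depend only on $n$.

**Theorem 1.1.** *Let $n\ge1$. Let $S$ be a smooth hypersurface, properly embedded in a neighborhood of $\overline B_r(q)$, with $q\in S$. Assume that $|H^{\mathcal H}|\le 1/r$ on $S\setminus S_0$. If $n=1$, assume also that this bound holds across $S_0$ in the sense of (2.3). Then*
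$$\sigma^{\mathcal H}(S\cap B_r(q))\ge c\,r^{Q-1}.\tag{1.1}$$

The additional condition for $n=1$ is satisfied by area-stationary surfaces, with or without a volume constraint. In particular, every area-stationary hypersurface properly embedded in $\mathbb H^n$ has area growth at least $r^{Q-1}$.

Geometric inequalities require an integral version of Theorem 1.1, which is considerably more delicate.

**Theorem 1.2.** *Let $n\ge3$. There exists $\delta_0=\delta_0(n)>0$ with the following property. Let $p\ge2$, let $S$ be a smooth hypersurface, properly embedded in a neighborhood of $\overline B_r(q)$, and let $q\in S\setminus S_0$. If*
$$\int_{S\cap B_s(q)}|H^{\mathcal H}|^p\,d\sigma^{\mathcal H}\le\delta_0\,s^{Q-1-p}\qquad\text{for every }0<s\le r,\tag{1.2}$$
*then (1.1) holds.*

For a closed hypersurface $S$ enclosing $\Omega(S)$, let $\sigma^*(S)$ be the infimum of the horizontal perimeters of the bounded sets containing $\Omega(S)$. We call $S$ *outward minimizing* if $\sigma^*(S)=\sigma^{\mathcal H}(S)$. Boundaries of Euclidean convex bodies have this property (Remark 6.1).

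**Theorem 1.3.** *Let $n\ge3$, and let $S\subseteq\mathbb H^n$ be a smooth, closed, connected, embedded hypersurface. Then:*

*(i) (Willmore inequality)* $\displaystyle\int_S|H^{\mathcal H}|^{Q-1}\,d\sigma^{\mathcal H}\ge c$;

*(ii) (diameter inequality)* $\displaystyle\int_S|H^{\mathcal H}|^{Q-2}\,d\sigma^{\mathcal H}\ge c\operatorname{diam}S$;

*(iii) ($L^p$-Minkowski inequalities) for every $2\le p\le Q-1$,*
$$\int_S|H^{\mathcal H}|^p\,d\sigma^{\mathcal H}\ge c\,\sigma^*(S)^{\frac{Q-1-p}{Q-1}},\qquad \int_S|H^{\mathcal H}|^p\,d\sigma^{\mathcal H}\ge c\,|\Omega(S)|^{\frac{Q-1-p}{Q}}.$$

Thus, for $n\geq3$, the Minkowski problem posed with any of these powers of the mean curvature has a positive infimum among outward minimizing hypersurfaces.

Theorem 1.1 is proved by thickening $S$ with its own left-translates. Regularization by left-translations is familiar from viscosity theory (cf. [18]), and right-invariant gradient bounds appear in [4]. Here the point is that the thickened sets retain a perimeter bound.

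Theorem 1.2 is proved by potential theory, in the spirit of Colding [8] and of Agostiniani, Fogagnolo and Mazzieri [1, 2]. That method needs non-negative Ricci curvature. The Riemannian metrics $g_\varepsilon$ approximating $\mathbb H^n$ have instead Ricci curvature $-2\varepsilon^{-2}$ in horizontal directions. We show that this divergence disappears after integration over a hypersurface.

**Theorem 1.4.** *Let $n\ge3$ and $\varepsilon>0$. Let $M$ be a smooth hypersurface of $(\mathbb H^n,g_\varepsilon)$ with unit normal $N$, shape operator $A$ and mean curvature $H_\varepsilon$. Then, for every $\varphi\in C_c^\infty(M)$,*
$$\int_M\varphi^2\big(|A|^2+\operatorname{Ric}(N,N)\big)\,d\sigma_\varepsilon\ge c\int_M\varphi^2H_\varepsilon^2\,d\sigma_\varepsilon-C\int_M|\nabla^M\varphi|^2\,d\sigma_\varepsilon,$$
*with constants independent of $\varepsilon$.*

The proof applies Yano's formula [19] to the tangent field $JN$. We then use Theorem 1.4 on the level sets of a potential, much as Stern [16] uses the Gauss–Bonnet theorem.

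Some questions are left open. Our constants are not sharp. Theorems 1.2 and 1.3 do not cover $n\le2$ or $p<2$, and the restriction on $n$ comes from the condition $\frac2{n-1}\le1$ in Section 4. Finally, we prove the density estimate without proving monotonicity of the area ratios.

**Plan of the paper.** Section 2 collects preliminaries. In Section 3 we prove Theorem 1.1, and in Section 4 we prove Theorem 1.4. Section 5 contains the potential estimates and the proof of Theorem 1.2. In Section 6 we deduce Theorem 1.3.

## 2. Preliminaries

### 2.1. Heisenberg groups

We write points of $\mathbb H^n=\mathbb R^{2n+1}$ as $(z,t)=(x,y,t)$, with product
$$(x,y,t)\cdot(x',y',t')=\big(x+x',\,y+y',\,t+t'+\langle x',y\rangle-\langle x,y'\rangle\big).$$
The left-invariant fields $X_i=\partial_{x_i}+y_i\partial_t$ and $Y_i=\partial_{y_i}-x_i\partial_t$ form an orthonormal frame of the horizontal distribution $\mathcal H$. With $T=\partial_t$, we have $[X_i,Y_i]=-2T$. The complex structure is given by $JX_i=Y_i$, $JY_i=-X_i$ and $JT=0$. The dilations are $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$.

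Let $d$ be the Carnot–Carathéodory distance, and set $\|q\|=d(0,q)$ and $B_r=B_r(0)$. Divergences refer to Lebesgue measure, and $P$ denotes the horizontal perimeter. We use the isoperimetric, Sobolev and Poincaré inequalities (cf. [11]):
$$|E|^{\frac{Q-1}Q}\le CP(E),\qquad \|\varphi\|_{L^{2Q/(Q-2)}}\le C\|\nabla^{\mathcal H}\varphi\|_{L^2},\tag{2.1}$$
$$\int_{B}\big|\chi_E-(\chi_E)_B\big|\le Cr\,P(E;B),\qquad B=B_r(q).\tag{2.2}$$
In (2.1), $E$ is bounded and $\varphi\in C_c^\infty(\mathbb H^n)$. In (2.2), $(\chi_E)_B$ is the mean value over $B$.

### 2.2. Hypersurfaces

Let $g_1$ be the metric for which $X_i,Y_i,T$ are orthonormal. For a smooth hypersurface $S$, let $\mathbf N$ and $\sigma_1$ be its unit normal and area measure for $g_1$. Let $\mathbf N^{\mathcal H}$ be the horizontal part of $\mathbf N$, and set
$$\rho=|\mathbf N^{\mathcal H}|,\qquad S_0=\{\rho=0\},\qquad d\sigma^{\mathcal H}=\rho\,d\sigma_1.$$
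On $S\setminus S_0$ the horizontal unit normal is $\nu=\mathbf N^{\mathcal H}/\rho$, and $H^{\mathcal H}=\operatorname{div}\nu$ for any unit horizontal extension of $\nu$. Both $\sigma^{\mathcal H}$ and $H^{\mathcal H}$ are invariant under left-translations. Under dilations they are homogeneous of degree $Q-1$ and $-1$ respectively.

Near a characteristic point, $S$ is a graph $t=v(z)$. Set $F=Dv+(-y,x)$. Then $\rho$ is comparable to $|F|$ and $\nu=\pm F/|F|$. We say that $|H^{\mathcal H}|\le\Lambda$ holds *across* $S_0$ if, in every such chart,
$$\Big|\int\Big\langle\frac F{|F|},D\varphi\Big\rangle\,dz\Big|\le\Lambda\int|\varphi|\,dz\qquad\text{for every test function }\varphi.\tag{2.3}$$
The integral on the left is the first variation of area under a vertical deformation.

**Lemma 2.1.** *The set $S_0$ is locally contained in a submanifold of $S$ of codimension $n$. If $n\ge2$ and $|H^{\mathcal H}|\le\Lambda$ on $S\setminus S_0$, then (2.3) holds. If $n\ge3$, then $\rho^{-2}\in L^1_{loc}(\sigma_1)$.*

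*Proof.* As observed in [7], $DF-DF^{\mathsf T}$ has rank $2n$, so $DF$ has rank at least $n$. Hence $n$ components of $F$ are part of a local coordinate system. This gives the first and last claims. For the second, multiply $\varphi$ by a cut-off vanishing in a $\delta$-neighborhood of the submanifold and integrate by parts. The error is $O(\delta^{n-1})$. ∎

### 2.3. Riemannian approximation

Let $g_\varepsilon$ be the metric for which $X_i,Y_i$ and $E=\varepsilon T$ are orthonormal, and set $\kappa=1/\varepsilon$. We multiply its volume and area measures by $\varepsilon$. The volume then becomes Lebesgue measure, and the area measure is
$$d\sigma_\varepsilon=\Phi\,d\sigma_1,\qquad\Phi=\sqrt{\rho^2+\varepsilon^2(1-\rho^2)}.$$

The Koszul formula gives, for the Levi-Civita connection of $g_\varepsilon$,
$$\nabla_VE=\kappa JV,\qquad(\nabla_VJ)W=\kappa\big(\langle W,E\rangle V-\langle V,W\rangle E\big).\tag{2.4}$$
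If $\nu$ is a horizontal unit vector and $N=\gamma\nu+\beta E$ is a unit vector, the Ricci and sectional curvatures satisfy
$$\operatorname{Ric}(N,N)=\kappa^2(2n\beta^2-2\gamma^2),\qquad \operatorname{Sec}(J\nu,N)=\kappa^2(\beta^2-3\gamma^2).\tag{2.5}$$

**Lemma 2.2.** *Let $n\ge3$. The $g_\varepsilon$-mean curvature of $S$ can be written on $S\setminus S_0$ as $H_\varepsilon=\frac\rho\Phi H^{\mathcal H}+k_\varepsilon$, where $\int_Kk_\varepsilon^2\,d\sigma_\varepsilon\to0$ as $\varepsilon\to0$ for every compact $K\subseteq S$.*

*Proof.* Extend $\mathbf N$ as a smooth unit field, and write $\mathbf N=\cos\vartheta\,\nu+\sin\vartheta\,T$. The $g_\varepsilon$-unit normal is $\Phi^{-1}(\cos\vartheta\,\nu+\varepsilon^2\sin\vartheta\,T)$. Its divergence is
$$\frac\rho\Phi H^{\mathcal H}+\frac{\varepsilon^2}{\Phi^3}\big(\cos\vartheta\,T\vartheta-\sin\vartheta\,\nu\vartheta\big).$$
The last bracket is bounded on $K$. Since $\Phi\ge\max\{\rho,\varepsilon\}$ for $\varepsilon\le1$, we obtain $k_\varepsilon^2\Phi\le C_K\,\varepsilon\rho^{-2}$. Lemma 2.1 concludes the proof. ∎

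## 3. Bounded mean curvature

*Proof of Theorem 1.1.* We may assume that $q=0$ and $r=1$. Set $\sigma=\sigma^{\mathcal H}(S\cap B_1)$.

Since $B_1$ is contractible, there is an open set $\Omega\subseteq B_1$ with relative boundary $S\cap B_1$ which lies locally on one side of $S$. Replacing $\Omega$ with $B_1\setminus\overline\Omega$ if necessary, (2.2) gives
$$|\Omega|\le C\sigma.\tag{3.1}$$
We orient $S$ by the outer normal of $\Omega$. For $0<s\le\frac18$, define
$$E_s=\bigcup_{\|g\|\le s}g\cdot\Omega.$$
Since $0\in\overline\Omega$, we have $B_s\subseteq E_s$. We will show that $|E_{s_0}\cap B_{1/2}|\le C\sigma$ for some $s_0=s_0(n)$, which gives the result.

**Step 1.** We construct a horizontal field $\mathbf V$ on a neighborhood $\mathcal U$ of $S\cap\overline B_{7/8}$ with the following properties:

- $|\mathbf V|\le1$, and $\operatorname{div}\mathbf V\le2$ in the sense of distributions;
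- at each point of $S\setminus S_0$, the field $\mathbf V$ is continuous and equal to $\nu$.

On $\{\rho<\frac12\}$ the hypersurface is transversal to $T$. There we extend $\nu$ to a $T$-invariant field $\mathbf V_0$. By (2.3) and Lemma 2.1, $|\operatorname{div}\mathbf V_0|\le1$. Near $\{\rho>\frac18\}$, let $\mathbf V_1$ be a smooth unit horizontal extension of $\nu$.

Set $\mathbf V=\chi\mathbf V_0+(1-\chi)\mathbf V_1$, where $\chi$ is a cut-off equal to $1$ near $\{\rho\le\frac14\}$ and supported in the domain of $\mathbf V_0$. Away from $S_0$, the field $\mathbf V$ is smooth near $S$, and its divergence on $S$ is $H^{\mathcal H}$, because $\mathbf V_0=\mathbf V_1$ there. It now suffices to shrink $\mathcal U$.

**Step 2.** We claim that
$$P(E_s;B_{r'})\le\sigma+\frac C{r-r'}\,|E_s\cap B_r|\qquad\text{for }0<r'<r\le\tfrac34.\tag{3.2}$$

Choose $\delta>0$ so small that, for all $\|h\|\le\delta$, the sets $(\Omega\setminus h\cdot\Omega)\cap B_{7/8}$ lie in one compact subset of $\mathcal U$. Since $\overline B_s$ is connected, it contains a dense sequence $g_0=0,g_1,\dots$ in which each term is within distance $\delta$ of an earlier one. Set
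$$F_j=\bigcup_{i\le j}g_i\cdot\Omega,\qquad \Omega'=g_{j+1}\cdot\Omega,\qquad G=\Omega'\setminus F_j.$$
The sets $F_j$ increase to $E_s$, because $\Omega$ is open. By the choice of $\delta$, the set $G\cap B_{3/4}$ is compactly contained in $g_{j+1}\cdot\mathcal U$.

Let $0\le\eta\in C^\infty_c(B_{3/4})$. Mollify $\mathbf V$ by averaging its left-translates, which preserves the bounds in Step 1, and translate the result by $g_{j+1}$. Apply the divergence theorem on $G$ to $\eta$ times this field, and let the mollification parameter tend to zero.

We use the description of the reduced boundaries of unions and differences [13, Theorem 16.3]. On the part of $\partial^*G$ contained in $\partial\Omega'$, the limiting flux is $\eta\,d\sigma^{\mathcal H}$. On the remaining part, which is $\partial^*F_j\cap\Omega'$, it is at least $-\eta\,d\sigma^{\mathcal H}$. Hence
$$\int_{\partial\Omega'\cap F_j^{(0)}}\eta\,d\sigma^{\mathcal H}\le\int_{\partial^*F_j\cap\Omega'}\eta\,d\sigma^{\mathcal H}+\int_G\big(2\eta+|\nabla^{\mathcal H}\eta|\big),$$
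where $F_j^{(0)}$ is the set of points at which $F_j$ has density zero.

In passing from $F_j$ to $F_{j+1}$, the boundary portion on the left is the only one gained, and the one on the right is lost. Therefore
$$\int_{\partial^*F_{j+1}}\eta\,d\sigma^{\mathcal H}\le\int_{\partial^*F_j}\eta\,d\sigma^{\mathcal H}+\int_{F_{j+1}\setminus F_j}\big(2\eta+|\nabla^{\mathcal H}\eta|\big).$$
Sum over $j$, take for $\eta$ a cut-off between $B_{r'}$ and $B_r$, and use lower semicontinuity of the perimeter. This proves (3.2).

**Step 3.** Let $\|g\|\le2s$, with $s$ small. By the group law, $d(p,g^{-1}p)=\|p^{-1}g^{-1}p\|\le\ell$ for $p\in B_1$, where $\ell=C\sqrt s$.

For $r\le\frac34$, cover $B_r$ with balls $B_\ell(q_i)$ whose centers lie in $B_r$ and are $\ell$-separated. The map $p\mapsto g^{-1}p$ preserves measure and sends $B_\ell(q_i)$ into $B_{2\ell}(q_i)$. Applying (2.2) on the balls $B_{2\ell}(q_i)$, which have bounded overlap, we obtain
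$$\big|(g\cdot E_s\setminus E_s)\cap B_r\big|\le C\sqrt s\,P(E_s;B_{r+2\ell}).\tag{3.3}$$

By homogeneity, $\overline B_{2s}$ is covered by at most $C$ sets $g\cdot\overline B_s$ with $\|g\|\le2s$. So $E_{2s}$ is covered by the corresponding translates of $E_s$. For small $s$ we have $2\ell\le s^{1/4}$, and (3.2) and (3.3) give
$$|E_{2s}\cap B_r|\le\big(1+Cs^{1/4}\big)\,|E_s\cap B_{r+2s^{1/4}}|+C\sqrt s\,\sigma,$$
as long as $r+2s^{1/4}\le\frac34$.

Fix $s_0=s_0(n)$ small, with $\sum_{k\ge1}2(2^{-k}s_0)^{1/4}\le\frac14$. Iterating the last inequality along $s=2^{-k}s_0$ yields
$$|E_{s_0}\cap B_{1/2}|\le C\Big(\lim_{s\to0}|E_s\cap B_{3/4}|+\sigma\Big)\le C\big(|\overline\Omega\cap B_{3/4}|+\sigma\big).$$
By (3.1), and since $S$ is Lebesgue negligible, $|B_{s_0}|\le C\sigma$. ∎

## 4. An integral Ricci bound

Let $M$ be as in Theorem 1.4, and let $D$ be its Levi-Civita connection. The field $\xi=JN$ is smooth and tangent to $M$, also at characteristic points.

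**Proposition 4.1.** *Let $n\ge3$ and $\theta=\frac2{n-1}$. Then*
$$|A|^2+\operatorname{Ric}(N,N)-\theta\operatorname{div}_M(D_\xi\xi)\ge c\big(H_\varepsilon^2+|D_\xi\xi|^2\big).\tag{4.1}$$

*Proof.* By continuity it suffices to work at non-characteristic points. Write $N=\gamma\nu+\beta E$ with $\gamma>0$, and set
$$e_1=J\nu,\qquad e_2=\gamma E-\beta\nu,$$
so that $\xi=\gamma e_1$. The orthogonal complement $\mathcal H'$ of $e_1,e_2$ in $TM$ is $J$-invariant and has dimension $2n-2$. We use the following notation:

- $A_{ij}=\langle Ae_i,e_j\rangle$, where $AV=\nabla_VN$, and $\mu=A_{12}-\kappa$;
- $\mathbf a_i$ is the projection of $Ae_i$ onto $\mathcal H'$;
- $A^+$ and $A^-$ are the parts of the $\mathcal H'$-block of $A$ which commute and anticommute with $J$;
- $\tau=\operatorname{tr}A^+$, so that $H_\varepsilon=A_{11}+A_{22}+\tau$.

By (2.5),
$$|A|^2+\operatorname{Ric}(N,N)=|A^+|^2+|A^-|^2+2|\mathbf a_1|^2+2|\mathbf a_2|^2+A_{11}^2+A_{22}^2+2\mu^2+4\kappa\mu+(2n+2)\kappa^2\beta^2.\tag{4.2}$$

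**Step 1.** We compute $\operatorname{div}_M(D_\xi\xi)$. The tangential part $J^\top$ of $J$ equals $J$ on $\mathcal H'$, while $J^\top e_1=\beta e_2$ and $J^\top e_2=-\beta e_1$. By (2.4),
$$D_V\xi=J^\top AV+\kappa\beta V,\qquad\operatorname{div}_M\xi=2n\kappa\beta,\qquad\xi\beta=\gamma^2\mu.$$
In particular,
$$D_\xi\xi=\gamma\big(J\mathbf a_1+\beta A_{11}e_2-\beta\mu\,e_1\big).\tag{4.3}$$

Yano's formula reads
$$\operatorname{div}_M(D_\xi\xi)=\operatorname{Ric}_M(\xi,\xi)+\operatorname{tr}(D\xi\circ D\xi)+\xi(\operatorname{div}_M\xi).$$
The Gauss equation and (2.5) give
$$\operatorname{Ric}_M(\xi,\xi)=\gamma^2\big[\kappa^2(1-4\beta^2)+A_{11}(A_{22}+\tau)-|\mathbf a_1|^2-(\kappa+\mu)^2\big].$$
Since $\operatorname{tr}(J^\top A)=0$, block multiplication gives
$$\operatorname{tr}(D\xi\circ D\xi)=|A^-|^2-|A^+|^2+4\beta\langle\mathbf a_1,J\mathbf a_2\rangle+2\beta^2\big((\kappa+\mu)^2-A_{11}A_{22}\big)+2n\kappa^2\beta^2.$$
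Adding these and using $\beta^2+\gamma^2=1$, we find
$$\begin{aligned}\operatorname{div}_M(D_\xi\xi)={}&|A^-|^2-|A^+|^2-\gamma^2|\mathbf a_1|^2+4\beta\langle\mathbf a_1,J\mathbf a_2\rangle+\gamma^2A_{11}\tau+(2-3\gamma^2)(\mu^2-A_{11}A_{22})\\&+\big(4\beta^2+(2n-2)\gamma^2\big)\kappa\mu+(2n-2+4\beta^2)\kappa^2\beta^2.\end{aligned}\tag{4.4}$$

**Step 2.** We have $\theta(2n-2)=4$, and $\theta\le1$ because $n\ge3$. By (4.2) and (4.4), the left-hand side of (4.1) equals $(1-\theta)|A^-|^2+\mathrm I+\mathrm{II}+\mathrm{III}$, where
$$\begin{aligned}
\mathrm I&=(2+\theta\gamma^2)|\mathbf a_1|^2+2|\mathbf a_2|^2-4\theta\beta\langle\mathbf a_1,J\mathbf a_2\rangle,\\
\mathrm{II}&=2(1-\theta)(\mu+\kappa\beta^2)^2+3\theta\gamma^2\mu^2+\big(2n-2-2(1+\theta)\beta^2\big)\kappa^2\beta^2,\\
\mathrm{III}&=(1+\theta)|A^+|^2+A_{11}^2+A_{22}^2+\theta(2-3\gamma^2)A_{11}A_{22}-\theta\gamma^2A_{11}\tau.
\end{aligned}$$
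Clearly $\mathrm I\ge\theta\gamma^2|\mathbf a_1|^2$. Since $2n-2\ge4$, we also have $\mathrm{II}\ge3\theta\gamma^2\mu^2$.

To estimate $\mathrm{III}$, set $\ell=\theta(1-\frac32\gamma^2)\in[-\frac12,1]$. Then
$$1-\ell^2\ge3\gamma^2-\tfrac94\gamma^4\ge\tfrac34\gamma^2,\qquad(1-\ell)^2\le3(1-\ell^2).\tag{4.5}$$
Moreover,
$$(1+\theta)|A^+|^2\ge\frac{2\theta\,\tau^2}{2n-2}=\frac{\theta^2\tau^2}2,$$
and by Young's inequality and (4.5),
$$\theta\gamma^2|A_{11}\tau|\le\tfrac25\theta^2\tau^2+\tfrac58\gamma^4A_{11}^2\le\tfrac25\theta^2\tau^2+\tfrac56(1-\ell^2)A_{11}^2.$$
Therefore
$$\mathrm{III}\ge(A_{22}+\ell A_{11})^2+\tfrac16(1-\ell^2)A_{11}^2+\tfrac1{10}\theta^2\tau^2.$$
Since $H_\varepsilon=(A_{22}+\ell A_{11})+(1-\ell)A_{11}+\tau$, (4.5) gives $\mathrm{III}\ge c(H_\varepsilon^2+\gamma^2A_{11}^2)$. Together with (4.3), these bounds prove (4.1). ∎

*Proof of Theorem 1.4.* Multiply (4.1) by $\varphi^2$ and integrate by parts. The term $2\theta|\varphi||\nabla^M\varphi||D_\xi\xi|$ is absorbed by Young's inequality. ∎

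## 5. Integrable mean curvature

In this section $n\ge3$, and $S$ is a smooth hypersurface, properly embedded in a neighborhood of $\overline B_1$, with $0\in S$. We set
$$\mathcal W=\int_{S\cap B_1\cap\{|H^{\mathcal H}|>1\}}|H^{\mathcal H}|^2\,d\sigma^{\mathcal H}.$$
Gradients, norms and Laplacians refer to $g_\varepsilon$, with $\varepsilon\le1$. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $\overline B_{1/2}$, and set $s_\varepsilon=\sigma_\varepsilon(S\cap\operatorname{supp}\eta)$. Note that $|\nabla\eta|\le C$ uniformly in $\varepsilon$.

### 5.1. A gradient estimate

Let $a\in\{0,1\}$, and let $u\in C(B_1)$ satisfy
$$0\le u\le1,\qquad u=0\ \text{ on }S,\qquad\Delta u=-a\ \text{ in }B_1\setminus S.$$
By elliptic regularity, $u$ is smooth up to each side of $S$. Set $f=|\nabla u|$. Integrals over $S$ involving $f$ are summed over the two sides. Define
$$\omega=\int_S\eta^2f\,d\sigma_\varepsilon,\qquad\mathcal A=\int\eta^2f^3+\int_S\eta^2f^2\,d\sigma_\varepsilon.$$

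**Lemma 5.1.** *We have*
$$\mathcal A\le C\Big(\int_{B_1}f+\omega+\mathcal W+a+a\,s_\varepsilon\Big)+o(1)\qquad\text{as }\varepsilon\to0,$$
*where $o(1)$ depends on $S$ but not on $u$.*

*Proof.* We discard the components of $B_1\setminus S$ on which $u\equiv0$. On the others $u>0$, and $f>0$ along $S$ by Hopf's lemma.

On $\{f>0\}$, let $N=\nabla u/f$. Let $A$ and $\mathsf H=\operatorname{div}N$ be the shape operator and mean curvature of the level sets, and let $\nabla^\top$ be the gradient along them. The equation gives
$$Nf=-a-f\mathsf H.\tag{5.1}$$

**Step 1.** Set $f_\delta=\sqrt{f^2+\delta^2}$. Since $\Delta u$ is constant, Bochner's formula gives $\Delta f_\delta\ge0$ on $\{f=0\}$. On $\{f>0\}$ it gives
$$\Delta f_\delta\ge\frac{|\nabla^2u|^2-|\nabla f|^2+\operatorname{Ric}(\nabla u,\nabla u)}{f_\delta}=\frac{f^2}{f_\delta}\Big(|A|^2+\operatorname{Ric}(N,N)+\frac{|\nabla^\top f|^2}{f^2}\Big).$$
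Multiply by $\eta^2$, integrate by parts over $B_1\setminus S$, and let $\delta\to0$. For fixed $\varepsilon$ the bracket is bounded below, so Fatou's lemma applies. The outer normal along $S$ is $-N$, so (5.1) yields
$$\int_{\{f>0\}}\eta^2f\Big(|A|^2+\operatorname{Ric}(N,N)+\frac{|\nabla^\top f|^2}{f^2}\Big)\le2\int\eta|\nabla\eta||\nabla f|+\int_S\eta^2\big(a+f|H_\varepsilon|\big)\,d\sigma_\varepsilon.\tag{5.2}$$

By Sard's theorem, almost every level set of $u$ is smooth. We apply Theorem 1.4 to these level sets with $\varphi=\eta$. By the coarea formula, the left-hand side of (5.2) is at least $c\,\mathcal G-C\int_{B_1}f$, where
$$\mathcal G=\int_{\{f>0\}}\eta^2\Big(f\mathsf H^2+\frac{|\nabla^\top f|^2}f\Big).$$
In particular, $\mathcal G$ is finite. By (5.1), $|\nabla f|\le|\nabla^\top f|+f|\mathsf H|+a$ on $\{f>0\}$, while $\nabla f=0$ almost everywhere on $\{f=0\}$. Young's inequality now gives
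$$\mathcal G\le C\Big(\int_{B_1}f+a+a\,s_\varepsilon+\int_S\eta^2f|H_\varepsilon|\,d\sigma_\varepsilon\Big).\tag{5.3}$$

**Step 2.** By (5.1), $\operatorname{div}(f\nabla u)=-2af-f^2\mathsf H$. Apply the divergence theorem to the fields $\eta^2uf\nabla u$ and $\eta^2f\nabla u$. This bounds $\int\eta^2f^3$ and $\int_S\eta^2f^2\,d\sigma_\varepsilon$, respectively, by
$$\int\eta^2\big(2af+f^2|\mathsf H|\big)+2\int\eta|\nabla\eta|f^2.$$
Young's inequality then gives
$$\mathcal A\le C\Big(\mathcal G+\int_{B_1}f\Big).\tag{5.4}$$

**Step 3.** By Lemma 2.2, for every $\delta>0$,
$$f|H_\varepsilon|\le f+\delta f^2+\frac1\delta\Big(\frac\rho\Phi|H^{\mathcal H}|^2\chi_{\{|H^{\mathcal H}|>1\}}+k_\varepsilon^2\Big).$$
Since $\frac\rho\Phi\,d\sigma_\varepsilon=d\sigma^{\mathcal H}$, the last integral in (5.3) is at most $\omega+\delta\mathcal A+2\delta^{-1}(\mathcal W+o(1))$. Combining (5.3) and (5.4), with $\delta=\delta(n)$ small, proves the lemma. ∎

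### 5.2. Capacity

For a compact set $K$ and $\varepsilon\ge0$, define
$$\operatorname{cap}_\varepsilon(K)=\inf\Big\{\int\big(|\nabla^{\mathcal H}\varphi|^2+\varepsilon^2(T\varphi)^2\big)\;:\;\varphi\in C_c^\infty(\mathbb H^n),\ \varphi\ge1\text{ on }K\Big\}.$$
Compactly supported Lipschitz functions give the same infimum. As $\varepsilon\to0$, $\operatorname{cap}_\varepsilon(K)$ decreases to $\operatorname{cap}_0(K)$. Moreover, $\operatorname{cap}_0$ is homogeneous of degree $Q-2$, so the quantity
$$\Theta(r)=r^{2-Q}\operatorname{cap}_0(S\cap\overline B_r)$$
is scale-invariant.

The next three lemmas show that small area forces small capacity, that small capacity persists at smaller scales, and that this is impossible at a non-characteristic point.

**Lemma 5.2.** *If $\mathcal W\le1$ and $\sigma=\sigma^{\mathcal H}(S\cap B_1)\le1$, then $\Theta(\frac14)\le C\sigma^{1/4}$.*

*Proof.* Let $u\in H^1_0(B_1\setminus S)$ solve $\Delta u=-1$. Comparison with $(1-|z|^2)/(4n)$ gives $0\le u\le1$. Also $\int f^2=\int u\le C$.

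For small $\varepsilon$ we have $s_\varepsilon\le2\sigma$, so that $\omega\le2(\sigma\mathcal A)^{1/2}$. Lemma 5.1 then gives $\mathcal A\le C$. Hence
$$\omega\le Ch^2,\qquad\text{where }h=\sigma^{1/4}.$$

Let $\chi=(1-u/h)_+$. Let $\zeta\in C_c^\infty(B_{1/2})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $\overline B_{1/4}$. Testing the equation with $\zeta^4\chi$ gives
$$h\int\zeta^4|\nabla\chi|^2+\int\zeta^4\chi\le\omega+4h\int\zeta^3\chi|\nabla\chi||\nabla\zeta|\le Ch^2+\frac h2\int\zeta^4|\nabla\chi|^2+Ch\int\zeta^2\chi^2.$$
Since $\int\zeta^2\chi^2\le C(\int\zeta^4\chi)^{1/2}$, we deduce that
$$\int\zeta^4|\nabla\chi|^2+\int\zeta^2\chi^2\le Ch.$$
The function $\zeta^2\chi$ equals $1$ on $S\cap\overline B_{1/4}$, and its energy is at most $Ch$. ∎

**Lemma 5.3.** *Let $0<\lambda\le1$. If $\Theta(1)\le\lambda$ and $\mathcal W\le\lambda$, then $\Theta(\frac12)\le C\lambda^{1+\frac1{3n}}$.*

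*Proof.* For small $\varepsilon$ we have $\operatorname{cap}_\varepsilon(S\cap\overline B_1)\le2\lambda$. Let $w$ be the $g_\varepsilon$-capacitary potential of $S\cap\overline B_1$. Then $0\le w\le1$, and $-\Delta w$ is a non-negative measure of mass at most $2\lambda$. Lemma 5.1 applies to $u=1-w$, with $a=0$ and $\omega\le2\lambda$.

Testing the equation with $\min\{w,h\}$ and using (2.1), we obtain for every $h>0$
$$\int_{\{w<h\}}f^2\le2\lambda h,\qquad|\{w\ge h\}|\le C\Big(\frac\lambda h\Big)^{\frac Q{Q-2}}.\tag{5.5}$$
Split $B_1$ into $\{w<\lambda\}$ and the sets $\{2^j\lambda\le w<2^{j+1}\lambda\}$, $j\geq0$. Hölder's inequality and (5.5) give
$$\int_{B_1}f\le C\lambda+C\lambda\sum_{j\ge0}2^{\frac j2\left(1-\frac Q{Q-2}\right)}\le C\lambda.$$
Thus Lemma 5.1 yields $\int\eta^2f^3\le C\lambda$ for small $\varepsilon$.

Finally, $\eta\,(2w-1)_+$ equals $1$ on $S\cap\overline B_{1/2}$. By Hölder's inequality and (5.5), its energy is at most
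$$C\Big(\int\eta^2f^3\Big)^{\frac23}\big|\{w\ge\tfrac12\}\big|^{\frac13}+C\big|\{w\ge\tfrac12\}\big|\le C\lambda^{\frac23+\frac Q{3(Q-2)}}.$$
The exponent equals $1+\frac1{3n}$. ∎

**Lemma 5.4.** *There exists $c_0=c_0(n)>0$ such that $\liminf_{r\to0}\Theta(r)\ge c_0$ whenever $0\notin S_0$.*

*Proof.* Let $V$ be the left-invariant field equal to $\nu$ at the origin. As $r\to0$, the hypersurfaces $S^r=\delta_{1/r}S$ converge locally in $C^1$ to the vertical hyperplane orthogonal to $V$. For small $r$, the map $(q,s)\mapsto q\cdot\exp(sV)$ is therefore injective on $(S^r\cap B_1)\times(0,1)$. Its image $U$ is contained in $B_2$, and $|U|\ge c$.

If $\varphi\ge1$ on $S^r\cap\overline B_1$, the integral of $|\varphi|+|V\varphi|$ along each of these segments is at least $1$. The flow of $V$ preserves Lebesgue measure, so (2.1) gives
$$c\le|U|\le\int_{B_2}\big(|\varphi|+|V\varphi|\big)\le C\|\nabla^{\mathcal H}\varphi\|_{L^2}.$$
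The claim follows by scaling. ∎

### 5.3. The density estimate

*Proof of Theorem 1.2.* We may assume that $q=0$ and $r=1$. With $C$ as in Lemma 5.3, choose $\delta_0<\min\{1,c_0\}$ such that $C\delta_0^{1/(3n)}\le1$. Since $p\ge2$, condition (1.2) implies that $\mathcal W\le\delta_0$ for every rescaled hypersurface $\delta_{1/s}S$ with $0<s\le1$.

Suppose that $\sigma^{\mathcal H}(S\cap B_1)$ is smaller than a suitable constant depending only on $n$. Then Lemma 5.2 gives $\Theta(\frac14)\le\delta_0$. Applying Lemma 5.3 repeatedly, we obtain $\Theta(2^{-k})\le\delta_0$ for every $k\ge2$. This contradicts Lemma 5.4. ∎

## 6. Global inequalities

We conclude with a covering argument of the type used by Topping [17].

*Proof of Theorem 1.3.* Fix $2\le p\le Q-1$ and set $\mathcal E_p=\int_S|H^{\mathcal H}|^p\,d\sigma^{\mathcal H}$. We may assume that $\mathcal E_p<\infty$.

Since $S$ has finite area, (1.1) fails for large $r$. By Theorem 1.2, for every $q\in S\setminus S_0$ there is therefore a radius $r(q)$ such that
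$$\int_{S\cap B_{r(q)}(q)}|H^{\mathcal H}|^p\,d\sigma^{\mathcal H}>\delta_0\,r(q)^{Q-1-p}.$$
For $p=Q-1$ this proves (i), and also (iii) for that exponent.

If $p<Q-1$, the radii are bounded. Vitali's lemma then gives disjoint balls $B_{r_i}(q_i)$ from this family such that
$$S\setminus S_0\subseteq\bigcup_iB_{5r_i}(q_i),\qquad\sum_ir_i^{Q-1-p}\le\delta_0^{-1}\mathcal E_p.\tag{6.1}$$

**Proof of (ii).** Take $p=Q-2$. By Lemma 2.1, $S\setminus S_0$ is connected and dense in $S$. For $q\in S$, the function $d(q,\cdot)$ thus maps $S\setminus S_0$ onto an interval of length $\max_Sd(q,\cdot)$. By (6.1), this length is at most $10\sum_ir_i\le C\mathcal E_{Q-2}$.

**Proof of (iii).** By Lemma 2.1, $S_0$ is covered by finitely many smooth $n$-dimensional submanifolds. Locally, $d$ is bounded by a multiple of the square root of the Euclidean distance. So the Hausdorff dimension of $S_0$ with respect to $d$ is at most $2n<Q-1$. Given $\delta>0$, we can therefore cover $S_0$ with open balls whose radii $s_j$ satisfy $\sum_js_j^{Q-1}\le\delta$.

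From these balls and the balls $B_{5r_i}(q_i)$, extract a finite cover of $S$, and let $\mathcal U$ be its union. The bounded set $\Omega(S)\cup\mathcal U$ has no perimeter inside $\mathcal U$, and its perimeter is at most $P(\mathcal U)$. Hence
$$\sigma^*(S)\le C\sum_ir_i^{Q-1}+C\delta\le C\Big(\sum_ir_i^{Q-1-p}\Big)^{\frac{Q-1}{Q-1-p}}+C\delta.$$
Letting $\delta\to0$ and using (6.1) gives the first inequality in (iii). The second follows because $|\Omega(S)|^{(Q-1)/Q}\le C\sigma^*(S)$ by (2.1). ∎

**Remark 6.1.** Up to a dimensional constant, $P(E)$ is the mean of the total variations $|V\chi_E|(\mathbb H^n)$ over the left-invariant horizontal unit fields $V$. The integral curves of these fields are straight lines. Along almost every line meeting a convex body, its characteristic function has variation $2$, and that of any bounded superset has variation at least $2$. So Euclidean convex hypersurfaces are outward minimizing, and for them Theorem 1.3 (iii) reads
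$$\sigma^{\mathcal H}(S)^{-\frac{Q-1-p}{Q-1}}\int_S|H^{\mathcal H}|^p\,d\sigma^{\mathcal H}\ge c,\qquad2\le p\le Q-1,\quad n\ge3.$$

## References

[1] V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature*, Invent. Math. 222 (2020).

[2] V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Minkowski inequalities via nonlinear potential theory*, Arch. Ration. Mech. Anal. 244 (2022).

[3] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972).

[4] G. Bombardieri, M. Fogagnolo, V. Franceschi, *Mean-convex horizontal mean curvature flow in the Heisenberg group*, arXiv:2610.38929.

[5] W.-C. Chen, W.-T. Kao, C.-K. Lien, *The sharp isoperimetric inequality in the first Heisenberg group*, arXiv:2610.07632.

[6] W.-C. Chen, W.-T. Kao, C.-K. Lien, *The isoperimetric inequality in higher-dimensional Heisenberg groups*, arXiv:2610.03905.

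[7] J.-H. Cheng, J.-F. Hwang, P. Yang, *Existence and uniqueness for p-area minimizers in the Heisenberg group*, Math. Ann. 337 (2007).

[8] T. H. Colding, *New monotonicity formulas for Ricci curvature and applications. I*, Acta Math. 209 (2012).

[9] D. Danielli, N. Garofalo, D.-M. Nhieu, *Sub-Riemannian calculus and monotonicity of the perimeter for graphical strips*, Math. Z. 265 (2010).

[10] M. Fogagnolo, A. Pinamonti, S. Verzellesi, *Unexpected phenomena for mean curvature functionals in the Heisenberg group*, arXiv:2605.29912.

[11] N. Garofalo, D.-M. Nhieu, *Isoperimetric and Sobolev inequalities for Carnot–Carathéodory spaces and the existence of minimal surfaces*, Comm. Pure Appl. Math. 49 (1996).

[12] G. P. Leonardi, S. Rigot, *Isoperimetric sets on Carnot groups*, Houston J. Math. 29 (2003).

[13] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

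[14] J. H. Michael, L. M. Simon, *Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$*, Comm. Pure Appl. Math. 26 (1973).

[15] F. Montefalcone, *Geometric inequalities in Carnot groups*, Pacific J. Math. 263 (2013).

[16] D. Stern, *Scalar curvature and harmonic maps to $S^1$*, J. Differential Geom. 122 (2022).

[17] P. Topping, *Relating diameter and mean curvature for submanifolds of Euclidean space*, Comment. Math. Helv. 83 (2008).

[18] C. Wang, *The Aronsson equation for absolute minimizers of $L^\infty$-functionals associated with vector fields satisfying Hörmander's condition*, Trans. Amer. Math. Soc. 359 (2007).

[19] K. Yano, *On harmonic and Killing vector fields*, Ann. of Math. 55 (1952).
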